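\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\intntom}{\int_0^T\!\! \int_\Omega}
\newcommand{\intnstom}{\int_0^t\! \int_\Omega}
\newcommand{\intninfom}{\int_0^\infty\!\! \int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\tops}{\texorpdfstring}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setkomafont{title}{\normalfont\Large}
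\title{A short construction of global weak solutions to pursuit--evasion systems with nonlinear diffusion and saturated taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
The fully cross-diffusive system
\begin{align}\tag{$\star$}
  \begin{cases}
    u_t = \nabla \cdot (D_1(u) \nabla u - S_1(u) \nabla v) + f_1(u, v), \\
    v_t = \nabla \cdot (D_2(v) \nabla v + S_2(v) \nabla u) + f_2(u, v)
  \end{cases}
\end{align}
describes predators chasing a prey which in turn flees from them.
For power-type $D_i$ and $S_i$, and for vanishing or Lotka--Volterra kinetics,
Fuest has obtained global weak solutions by means of a fourth-order regularization and four successive limit processes.\\
We prove his theorem, for the full range of parameters and initial data, using one sequence of ordinary differential equations and one limit process.
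The approximation is a Galerkin scheme for the entropy variables which leaves all nonlinearities unchanged.
Its solutions are smooth and positive, and they satisfy an exact entropy identity.\\
\textbf{AMS Classification (2020):} 35K51 (primary); 35A35, 35D30, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
When predators and prey can sense each other, their motion is no longer purely random:
the former drift up the gradient of the prey density $v$, and the latter drift down the gradient of the predator density $u$.
The pursuit--evasion model
\begin{align}\label{prob:lin}
  \begin{cases}
    u_t = \nabla \cdot (d_1 \nabla u - \chi_1 u \nabla v) + f_1(u, v), \\
    v_t = \nabla \cdot (d_2 \nabla v + \chi_2 v \nabla u) + f_2(u, v)
  \end{cases}
\end{align}
of \cite{Tsyganov} accounts for both effects.
Since its diffusion matrix is not triangular, the two equations cannot be treated one after the other,
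and already the search for globally solvable approximations is a serious part of any existence proof.
In one space dimension, Tao and Winkler \cite{TW21, TW22} obtained global weak solutions through an approximation of thin-film type.
Global classical solutions are known to exist near homogeneous steady states \cite{Fuest20} and, for a related system, when taxis is weak \cite{WangWang}.

\paragraph{The quasilinear problem.}
In \cite{Fuest}, Fuest extended the thin-film approach to the problem
\begin{align}\label{prob}\tag{P}
  \begin{cases}
    u_t = \nabla \cdot (D_1(u) \nabla u - S_1(u) \nabla v) + f_1(u, v) & \text{in $\Omega \times (0, \infty)$}, \\
    v_t = \nabla \cdot (D_2(v) \nabla v + S_2(v) \nabla u) + f_2(u, v) & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
    u(\cdot, 0) = u_0, \ v(\cdot, 0) = v_0 & \text{in $\Omega$}
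  \end{cases}
\end{align}
in domains $\Omega \subset \R^n$ of any dimension. Here, for $i \in \{1, 2\}$,
\begin{align}\label{eq:DSf}
  D_i(s) \defs d_i (s+1)^{m_i-1}, \quad
  S_i(s) \defs \chi_i s (s+1)^{q_i-1}, \quad
  f_i(s_1, s_2) \defs \lambda_i s_i - \mu_i s_i^2 + (-1)^{i+1} a_i s_1 s_2
\end{align}
with
\begin{align}\label{eq:params}
  d_i > 0, \quad \chi_i > 0, \quad q_i \le 1 \quad \text{and} \quad \beta_i \defs m_i - q_i - 1 > -2.
\end{align}
The kinetic coefficients satisfy one of the alternatives
\begin{align}
  \lambda_1, \lambda_2, \mu_1, \mu_2, a_1, a_2 &= 0, \label{H1}\tag{H1} \\
  \lambda_1, \lambda_2, \mu_1, \mu_2, a_1, a_2 &> 0. \label{H2}\tag{H2}
\end{align}

\paragraph{Entropy and kinetics.}
As in \cite{TW21, TW22, Fuest}, the estimates are based on the functions
\begin{align*}
  G_i(s) \defs \int_1^s \int_1^\rho \frac{\mathrm d\sigma}{S_i(\sigma)} \,\mathrm d\rho
  \quad \text{and} \quad
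  R(s_1, s_2) \defs G_1'(s_1) f_1(s_1, s_2) + G_2'(s_2) f_2(s_1, s_2).
\end{align*}
If the equations in \eqref{prob} are formally tested with $G_1'(u)$ and $G_2'(v)$,
the taxis terms contribute $\pm \intom \nabla u \cdot \nabla v$ and drop out of the sum, leaving
\begin{align}\label{eq:formal}
  \ddt \intom \big( G_1(u) + G_2(v) \big)
  + \intom \frac{D_1(u)}{S_1(u)} |\nabla u|^2 + \intom \frac{D_2(v)}{S_2(v)} |\nabla v|^2
  = \intom R(u, v).
\end{align}
In the case \eqref{H2}, two conditions for controlling $R$ are given in \cite{Fuest}.
The first asks for $C_1, C_2 > 0$ with
\begin{align}\label{F1}\tag{F1}
  R(s_1, s_2) \le - C_1 s_1^2 \ln s_1 - C_1 s_2^2 \ln s_2 + C_2 \qquad \text{for all $s_1, s_2 \ge 1$},
\end{align}
and the second for sufficiently strong diffusion of one species,
\begin{align}\label{F2}\tag{F2}
  m_1 > \frac{2n-2}{n} + \frac{q_2-q_1}{2-q_2}
  \quad \text{or} \quad
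  m_2 > \frac{2n-2}{n} + q_2 - q_1.
\end{align}
(In \cite{Fuest}, the numerator $q_2 - q_1$ is written as $(3-q_2)(2-q_1) - (3-q_1)(2-q_2)$.)

\paragraph{Integrability of the taxis terms.}
The remaining hypothesis involves the exponents
\begin{align}\label{eq:pi}
  \hat p_i \defs \beta_i + 2 + \frac{2(2-q_i)}{n}, \qquad
  p_i \defs
  \begin{cases}
    \max\{\hat p_i, 2-q_i\} & \text{under \eqref{H1}}, \\
    \max\{\hat p_i, 3-q_i\} & \text{under \eqref{H2}},
  \end{cases}
  \qquad
  r_i \defs \min\left\{ \frac{2p_i}{p_i - \beta_i}, 2 \right\}.
\end{align}
It requires that, for $i \in \{1, 2\}$,
\begin{align}\label{eq:main_cond}
  \frac{(q_i)_+}{p_i} + \frac1{r_{3-i}} < 1 \quad \text{if $q_i < 1$}
  \qquad \text{and} \qquad
  \frac{1}{p_i} + \frac1{r_{3-i}} \le 1 \quad \text{if $q_i = 1$}.
\end{align}

\paragraph{Main result.}
Our purpose is to give a short, self-contained proof of \cite[Theorem~1.1]{Fuest}.
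\begin{theorem}\label{th:main}
  Let $n \in \N$ and let $\Omega \subset \R^n$ be a bounded domain with smooth boundary.
  Assume \eqref{eq:DSf}, \eqref{eq:params} and \eqref{eq:main_cond},
  and assume either \eqref{H1}, or \eqref{H2} together with one of \eqref{F1} and \eqref{F2}.
  Put $Y_i \defs L^{2-q_i}(\Omega)$ if $q_i < 1$ and $Y_i \defs L \log L(\Omega)$ if $q_i = 1$.
  Then for all nonnegative $u_0 \in Y_1$ and $v_0 \in Y_2$,
  problem \eqref{prob} has a global nonnegative weak solution as specified in Definition~\ref{def:sol}.
\end{theorem}

\paragraph{The approach and its relation to earlier work.}
The proof in \cite{Fuest} truncates $D_i$, $S_i$ and $f_i$, adds degenerate fourth-order terms,
removes their degeneracy, and solves the resulting system by a Galerkin method.
These four approximations are then undone one at a time.
Along the way, nonnegativity has to be recovered, and \eqref{eq:formal} has to be justified for weak solutions and carried through two limits.

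We instead use that $q_i \le 1$ makes $G_i'$ a bijection from $(0, \infty)$ onto $\R$,
and we look for approximate solutions for which $G_1'(u)$ and $G_2'(v)$ are polynomials in $x$.
Such densities are smooth and positive, and the test functions leading to \eqref{eq:formal} lie in the Galerkin space.
Hence all estimates are available already for the ordinary differential equations, with the original $D_i$, $S_i$ and $f_i$,
and we can pass from there directly to \eqref{prob}.
Two further observations shorten the rest of the argument.
A single weighted inequality (Lemma~\ref{lm:interp}) covers all interpolation steps, including the case of equality in \eqref{eq:main_cond},
and a single factorization, \eqref{eq:factor}, identifies the limits of the gradients and of all fluxes.

Enforcing positivity through entropy variables is the basic idea of the boundedness-by-entropy method; see \cite{Jungel} and the references there.
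Galerkin schemes in these variables appear in \cite{Egger} and in \cite{BPS}, where they yield an existence proof for systems with bounded densities;
a precursor for equations of the form $\partial_t b(w) = \nabla \cdot a$ is \cite{AltLuckhaus}.
Our scheme contains a small linear term under the time derivative.
This is a variant of a regularization in \cite{BHJ} (see also \cite{MPZ}), chosen here so that it does not affect the mass balance.
We use no existence result from these works.
From \cite{Fuest} we adopt the mass estimate and the way in which \eqref{F2} is exploited,
while the idea of reaching the borderline case through a logarithmic gain is due to \cite{TW21}.

At one point we need an additional argument.
In \cite[Lemma~4.11]{Fuest}, the $L^{3-q_i}$ bounds behind \eqref{eq:pi} are inferred from $L^2 \log L$ bounds, which are weaker if $q_i < 1$.
Lemma~\ref{lm:R} shows that \eqref{F1} does lead to the stronger bounds unless $q_1 = q_2 \le 0$,
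and Lemma~\ref{lm:ui} shows that they are not needed in that case.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the interpolation inequality and a pointwise bound for $R$.
In Section~\ref{sec:approx} we solve the approximate problems and estimate their solutions.
The limit is taken in Section~\ref{sec:limit} and shown to solve \eqref{prob} in Section~\ref{sec:proof}.

Beyond basic functional analysis, we rely only on the theorems of Picard--Lindel\"of, Weierstra\ss{} and Vitali,
and on the fact that $W^{1,1}(\Omega)$ embeds continuously into $L^{n/(n-1)}(\Omega)$ (read as $L^\infty(\Omega)$ if $n = 1$) and compactly into $L^1(\Omega)$.

\paragraph{Notation.}
The hypotheses of Theorem~\ref{th:main} are in force from now on.
We write $(u_1, u_2)$ for $(u, v)$ and $(u_1^0, u_2^0)$ for $(u_0, v_0)$.
Statements involving $i$ are meant for both $i \in \{1, 2\}$, and $j \defs 3 - i$ always denotes the other index.
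We set $Q_T \defs \Omega \times (0, T)$ and call a sequence $(g_k)$ uniformly integrable in $Q_T$
if it is bounded in $L^1(Q_T)$ and $\sup_k \int_E |g_k| \to 0$ as $|E| \to 0$.

\section{Two preliminary inequalities}\label{sec:prelim}
The function $G_i$ is continuous and nonnegative on $[0, \infty)$, decreasing on $[0, 1]$ and increasing on $[1, \infty)$.
Since
\begin{align}\label{eq:G'}
  \chi_i G_i'(s) = \int_1^s \frac{(\sigma+1)^{1-q_i}}{\sigma} \,\mathrm d\sigma \qquad \text{for $s > 0$},
\end{align}
the difference $\chi_i G_i'(s) - \ln s$ is bounded on $(0, 1)$, and as $s \to \infty$ we have
\begin{align}\label{eq:G_growth}
  \begin{aligned}
    \chi_i G_i'(s) &\sim \frac{s^{1-q_i}}{1-q_i}, &\qquad \chi_i G_i(s) &\sim \frac{s^{2-q_i}}{(1-q_i)(2-q_i)} &\qquad& \text{if $q_i < 1$}, \\
    \chi_i G_i'(s) &= \ln s, & \chi_i G_i(s) &\sim s \ln s && \text{if $q_i = 1$}.
  \end{aligned}
\end{align}
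In particular, $u_i^0$ and $G_i(u_i^0)$ are integrable, and $G_i'$ has a smooth increasing inverse
\begin{align*}
  U_i \defs (G_i')^{-1} \colon \R \to (0, \infty), \qquad \text{which satisfies} \quad U_i' = S_i(U_i).
\end{align*}

The following inequality of Gagliardo--Nirenberg type is obtained by the classical device of applying the $W^{1,1}$ Sobolev inequality to a power (cf.\ \cite{Nirenberg}).
Thanks to the free weight $\omega$, it also replaces the refined inequality \cite[Lemma~7.5]{TW21} used in \cite{Fuest}.
\begin{lemma}\label{lm:interp}
  Let $\beta > -2$, $\kappa > 0$, $M > 0$ and $p \defs \beta + 2 + \frac{2\kappa}{n}$.
  There is $C > 0$ such that
  \begin{align*}
    \intom z^p \omega \le C \left( 1 + \intom z^\beta |\nabla z|^2 \right) \left( \intom z^\kappa \omega^n \right)^{\frac1n}
  \end{align*}
  for all nonnegative $\omega \in C^0(\Ombar)$ and all positive $z \in C^1(\Ombar)$ with $\intom z^\kappa \le M$.
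\end{lemma}
\begin{proof}
  Let $I \defs \intom z^p$, $K \defs \intom z^\beta |\nabla z|^2 + \intom z^{\beta+2}$ and $\gamma \defs p - \frac\kappa n = \frac p2 + \frac\beta2 + 1$.
  By the Cauchy--Schwarz inequality,
  \begin{align*}
    \|z^\gamma\|_{W^{1,1}(\Omega)} = \intom z^{\frac p2} \cdot z^{\frac\beta2} \big( z + \gamma |\nabla z| \big) \le (1 + \gamma) \sqrt{IK}.
  \end{align*}
  The inequalities of H\"older and Sobolev therefore give $c_1 > 0$ with
  \begin{align}\label{eq:interp}
    \intom z^p \omega
    \le \|z^\gamma\|_{L^{n/(n-1)}(\Omega)} \|z^{\frac\kappa n} \omega\|_{L^n(\Omega)}
    \le c_1 \sqrt{IK} \left( \intom z^\kappa \omega^n \right)^{\frac1n}.
  \end{align}
  The choice $\omega \equiv 1$ shows that $I \le c_2 K$, where $c_2 \defs c_1^2 M^{2/n}$.
  As $0 < \beta + 2 < p$, Young's inequality provides $c_3 > 0$ with $\intom z^{\beta+2} \le \frac{I}{2c_2} + c_3 \le \frac K2 + c_3$.
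  Hence $\sqrt{IK} \le \sqrt{c_2}\, K \le 2 \sqrt{c_2}\, ( \intom z^\beta |\nabla z|^2 + c_3 )$, which we insert into \eqref{eq:interp}.
\end{proof}

The conditions \eqref{F1} and \eqref{F2} enter the proof only through the next lemma. For $s > 0$, we set
\begin{align*}
  \Phi_i(s) \defs
  \begin{cases}
    s^2 (\ln s)_+ & \text{if $q_i = 1$ or $q_1 = q_2 \le 0$}, \\
    s^{3-q_i} & \text{otherwise},
  \end{cases}
\end{align*}
so that in every case $s^{-2} \Phi_i(s) \to \infty$ as $s \to \infty$.
\begin{lemma}\label{lm:R}
  In the case \eqref{H2}, there are $\theta_i \in [0, \beta_i + 2 + \frac2n)$ and $c, C > 0$ such that
  \begin{align}\label{eq:R}
    R(s) + c \sum_{i=1}^2 \Phi_i(s_i) \le C \sum_{i=1}^2 (s_i + 1)^{\theta_i}
    \qquad \text{for all $s = (s_1, s_2) \in (0, \infty)^2$}.
  \end{align}
\end{lemma}
\begin{proof}
  Let $h_i(s_i) \defs s_i (G_i'(s_i))_+$ and $\Psi(s) \defs s_1 h_1(s_1) + s_2 h_2(s_2)$.
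  Then $s_i G_i'(s_i) - h_i(s_i)$ is bounded, and by \eqref{eq:G_growth},
  \begin{align}\label{eq:Psi}
    s_i + h_i(s_i) = o(\Psi(s))
    \quad \text{and} \quad
    s_i^{3-q_i} + \Phi_i(s_i) = O(\Psi(s))
    \qquad \text{as $|s| \to \infty$}.
  \end{align}
  Hence there are $c_1, c_2, c_3 > 0$ with
  \begin{align*}
    R(s)
    &\le h_1(s_1) (\lambda_1 - \mu_1 s_1 + a_1 s_2) + h_2(s_2) (\lambda_2 - \mu_2 s_2) + c_1 (1 + |s|) \\
    &\le - 2 c_2 \Psi(s) + a_1 h_1(s_1) (s_2 - 1)_+ + c_3
    \qquad \text{for all $s \in (0, \infty)^2$}.
  \end{align*}
  The mixed term vanishes if $s_1 \le 1$ or $s_2 \le 1$, so it remains to prove \eqref{eq:R} for $s \in [1, \infty)^2$.
  There, for any $\eta \in (0, 1)$, this term is at most a multiple of $s_1^{2-q_1+\eta} s_2$.
  We apply Young's inequality in two ways, absorbing either $s_2^{3-q_2}$ or $s_1^{3-q_1}$ by means of \eqref{eq:Psi},
  and obtain $c_4 = c_4(\eta) > 0$ such that
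  \begin{align}\label{eq:R_young}
    R(s) \le - c_2 \Psi(s) + c_4 \min\{ s_1^{\gamma_1}, s_2^{\gamma_2} \},
    \quad \text{where} \quad
    \gamma_1 \defs \frac{(2-q_1+\eta)(3-q_2)}{2-q_2}, \quad \gamma_2 \defs \frac{3-q_1}{1-\eta}.
  \end{align}
  Condition \eqref{F2} says precisely that for $\eta = 0$, and hence for small $\eta > 0$, one of the two inequalities $\gamma_i < \beta_i + 2 + \frac2n$ holds.
  Thus \eqref{F2} implies \eqref{eq:R}.

  We now assume \eqref{F1} and prove \eqref{eq:R} with $\theta_1 = \theta_2 = 0$.
  If $q_1 > q_2$, then $\gamma_2 < 3 - q_2$ for small $\eta$, and \eqref{eq:R_young} and \eqref{eq:Psi} suffice.
  The case $q_1 < q_2$ cannot occur: along the ray $a_1 s_2 = 2 \mu_1 s_1$ we have $f_1(s) \ge \mu_1 s_1^2$,
  so that $R(s) \ge \mu_1 s_1^2 G_1'(s_1) - O(s_1^{3-q_2} \ln s_1)$ would tend to $+\infty$.
  If $q_1 = q_2 \notin (0, 1)$, the claim is \eqref{F1} itself.

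  Finally, let $q_1 = q_2 = q \in (0, 1)$.
  The integrand in \eqref{eq:G'} then differs from $\sigma^{-q}$ by at most $\sigma^{-1-q}$,
  so that $\chi_i G_i'(s_i) = \frac{s_i^{1-q}}{1-q} + O(1)$ on $[1, \infty)$.
  Thus $R(s) = R_0(s) + O(|s|^2)$ on $[1, \infty)^2$, where
  \begin{align*}
    R_0(s) \defs \frac{s_1^{2-q} (a_1 s_2 - \mu_1 s_1)}{(1-q) \chi_1} - \frac{s_2^{2-q} (a_2 s_1 + \mu_2 s_2)}{(1-q) \chi_2}
  \end{align*}
  is homogeneous of degree $3 - q > 2$.
  For $s \in (0, \infty)^2$, \eqref{F1} yields $\tau^{1-q} R_0(s) = \tau^{-2} R(\tau s) + O(1) \to -\infty$ as $\tau \to \infty$, whence $R_0(s) < 0$.
  Since $R_0$ is also negative on the two positive half-axes, compactness gives $c_5 > 0$ with $R_0(s) \le - c_5 |s|^{3-q}$ on $[0, \infty)^2$, and \eqref{eq:R} follows.
\end{proof}

\section{Global solutions to a Galerkin scheme in entropy variables}\label{sec:approx}
We start by choosing initial data whose entropy variables are polynomials.
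\begin{lemma}\label{lm:init}
  There are polynomials $w_{ik}^0$ on $\R^n$, $k \in \N$, such that $u_{ik}^0 \defs U_i(w_{ik}^0)$ satisfies
  \begin{align*}
    u_{ik}^0 \to u_i^0 \quad \text{in $L^1(\Omega)$ as $k \to \infty$}
    \qquad \text{and} \qquad
    \sup_{k \in \N} \intom G_i(u_{ik}^0) < \infty.
  \end{align*}
\end{lemma}
\begin{proof}
  The truncations $y_k \defs \min\{\max\{u_i^0, \frac1k\}, k\}$ converge to $u_i^0$ in $L^1(\Omega)$ and fulfill $G_i(y_k) \le G_i(u_i^0)$.
  By mollification and the Weierstra\ss{} theorem, the bounded function $G_i'(y_k)$ is the a.e.\ limit of a sequence of polynomials which is uniformly bounded in $\Omega$.
  By dominated convergence, some member $w_{ik}^0$ of this sequence satisfies
  $\intom |u_{ik}^0 - y_k| + \intom |G_i(u_{ik}^0) - G_i(y_k)| \le \frac1k$.
\end{proof}

Let $X_k$ be the space of polynomials on $\R^n$ of degree at most $\max\{k, \deg w_{1k}^0, \deg w_{2k}^0\}$, and let
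\begin{align*}
  \eps_k \defs \left( k + \intom |\nabla w_{1k}^0|^2 + \intom |\nabla w_{2k}^0|^2 \right)^{-1}.
\end{align*}
We look for $X_k$-valued functions $w_{1k}, w_{2k}$ of time with $w_{ik}(0) = w_{ik}^0$ and
\begin{align}\label{prob:k}\tag{$\mathrm P_k$}
  \intom (\partial_t u_{ik}) \psi + \eps_k \intom \nabla \partial_t w_{ik} \cdot \nabla \psi
  = - \intom J_{ik} \cdot \nabla \psi + \intom f_{ik} \psi
  \qquad \text{for all $\psi \in X_k$},
\end{align}
where
\begin{align*}
  u_{ik} \defs U_i(w_{ik}) > 0, \qquad
  J_{ik} \defs D_i(u_{ik}) \nabla u_{ik} + (-1)^i S_i(u_{ik}) \nabla u_{jk}, \qquad
  f_{ik} \defs f_i(u_{1k}, u_{2k}).
\end{align*}
Since $\partial_t u_{ik} = S_i(u_{ik}) \partial_t w_{ik}$ and $S_i(u_{ik}) > 0$,
the left-hand side of \eqref{prob:k} is an inner product of $\partial_t w_{ik}$ and $\psi$ on $X_k$, and this inner product depends smoothly on $w_{ik} \in X_k$.
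Inverting its Gram matrix turns \eqref{prob:k} into an ordinary differential equation with a smooth right-hand side defined on all of $X_k^2$.
By the Picard--Lindel\"of theorem, there is a maximal solution $(w_{1k}, w_{2k}) \in C^\infty([0, T_k); X_k^2)$, which is unbounded if $T_k < \infty$.
We abbreviate
\begin{align*}
  z_{ik} \defs u_{ik} + 1.
\end{align*}

Both $1$ and $w_{ik}(t)$ belong to $X_k$. These two test functions give the basic estimates.
\begin{lemma}\label{lm:apriori}
  For each $T \in (0, \infty)$ there is $C > 0$ such that for all $k \in \N$ and $t \in [0, \min\{T, T_k\})$,
  \begin{align}\label{eq:apriori}
    \intom u_{ik}(t) + \intom G_i(u_{ik}(t)) + \eps_k \intom |\nabla w_{ik}(t)|^2 + \intnstom z_{ik}^{\beta_i} |\nabla u_{ik}|^2 \le C
  \end{align}
  and, in the case \eqref{H2},
  \begin{align}\label{eq:apriori_Phi}
    \intnstom \Phi_i(u_{ik}) \le C.
  \end{align}
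\end{lemma}
\begin{proof}
  Taking $\psi = 1$ in \eqref{prob:k}, we obtain
  \begin{align}\label{eq:mass}
    \ddt \intom u_{ik} = \intom f_{ik}.
  \end{align}
  Under \eqref{H1} the right-hand side vanishes, and under \eqref{H2} the function
  $a_2 f_1(s) + a_1 f_2(s) = a_2 (\lambda_1 s_1 - \mu_1 s_1^2) + a_1 (\lambda_2 s_2 - \mu_2 s_2^2)$ is bounded from above.
  In both cases, this bounds the first term in \eqref{eq:apriori}.

  Next we take $\psi = w_{ik}(t) = G_i'(u_{ik}(t))$.
  Since $\nabla w_{ik} = \nabla u_{ik} / S_i(u_{ik})$, the taxis terms cancel upon summation over $i$, and
  \begin{align}\label{eq:entropy}
    \ddt \sum_{i=1}^2 \intom \left( G_i(u_{ik}) + \frac{\eps_k}{2} |\nabla w_{ik}|^2 \right)
    + \sum_{i=1}^2 \intom \frac{D_i(u_{ik})}{S_i(u_{ik})} |\nabla u_{ik}|^2
    = \intom R(u_{1k}, u_{2k}).
  \end{align}
  Here $\frac{D_i(u_{ik})}{S_i(u_{ik})} \ge \frac{d_i}{\chi_i} z_{ik}^{\beta_i}$,
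  and at $t = 0$ the differentiated quantity is bounded uniformly in $k$ by Lemma~\ref{lm:init} and the choice of $\eps_k$.
  Under \eqref{H1} we have $R = 0$, and it suffices to integrate in time.

  Under \eqref{H2}, the mass bound allows us to apply Lemma~\ref{lm:interp} with $\kappa = 1$ and $\omega \equiv 1$,
  which gives $\intom z_{ik}^{\beta_i + 2 + 2/n} \le c_1 (1 + \intom z_{ik}^{\beta_i} |\nabla u_{ik}|^2)$.
  Lemma~\ref{lm:R} and Young's inequality then show that
  \begin{align*}
    \intom R(u_{1k}, u_{2k})
    \le - c_2 \sum_{i=1}^2 \intom \Phi_i(u_{ik}) + \sum_{i=1}^2 \frac{d_i}{2\chi_i} \intom z_{ik}^{\beta_i} |\nabla u_{ik}|^2 + c_3
    \qquad \text{in $[0, \min\{T, T_k\})$},
  \end{align*}
  with $c_1, c_2, c_3 > 0$ independent of $k$. We insert this into \eqref{eq:entropy} and integrate.
\end{proof}

The term containing $\eps_k$ was included in \eqref{prob:k} solely for the following argument.
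\begin{lemma}\label{lm:global}
  We have $T_k = \infty$ for all $k \in \N$.
\end{lemma}
\begin{proof}
  Suppose that $T_k < \infty$, and let $\overline w_i(t)$ be the mean of $w_{ik}(t)$ over $\Omega$.
  Since $\|\nabla \cdot\|_{L^2(\Omega)}$ is a norm on the finite-dimensional space of mean-free elements of $X_k$,
  \eqref{eq:apriori} gives $c_1 > 0$ with $|w_{ik} - \overline w_i| \le c_1$ in $\Omega \times [0, T_k)$. Hence
  \begin{align*}
    |\Omega| \, U_i(\overline w_i - c_1) \le \intom u_{ik} \le |\Omega| \, U_i(\overline w_i + c_1) \qquad \text{in $[0, T_k)$}.
  \end{align*}
  By the left inequality and \eqref{eq:apriori}, $\overline w_i$ is bounded from above.
  Thus $u_{1k}$ and $u_{2k}$ are bounded, and so $f_{ik} \ge - c_2 u_{ik}$ for some $c_2 > 0$.
  Now \eqref{eq:mass} yields $\intom u_{ik} \ge \mathrm e^{-c_2 T_k} \intom u_{ik}^0 > 0$, and the right inequality bounds $\overline w_i$ from below.
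  Therefore $(w_{1k}, w_{2k})$ is bounded in $X_k^2$, a contradiction.
\end{proof}

\section{The limit process \tops{$k \to \infty$}{k to infinity}: convergence of densities and fluxes}\label{sec:limit}
The gradient $\nabla u_{ik}$ and the two flux terms containing it can be written as
\begin{align}\label{eq:factor}
  A_k \nabla u_{ik} = \Big( A_k z_{ik}^{-\beta_i/2} \Big) \Big( z_{ik}^{\beta_i/2} \nabla u_{ik} \Big)
  \quad \text{with} \quad
  A_k = 1, \quad A_k = D_i(u_{ik}) \quad \text{or} \quad A_k = S_j(u_{jk}).
\end{align}
By \eqref{eq:apriori}, the second factor is bounded in $L^2(Q_T)$. The role of \eqref{eq:main_cond} is to control the first.
\begin{lemma}\label{lm:ui}
  Let $T \in (0, \infty)$. The sequence $(f_{ik})_{k \in \N}$ and, for each choice of $A_k$ in \eqref{eq:factor},
  the sequence $(A_k^2 z_{ik}^{-\beta_i})_{k \in \N}$ are uniformly integrable in $Q_T$.
\end{lemma}
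\begin{proof}
  The claim on $f_{ik}$ is trivial under \eqref{H1}.
  Under \eqref{H2} it follows from \eqref{eq:apriori_Phi}, since $f_i$ is quadratic while $\Phi_1$ and $\Phi_2$ grow superquadratically.

  Let $\omega_{ik} \defs 1$ if $q_i < 1$ and $\omega_{ik} \defs (1 + \ln z_{ik})^{1/n}$ if $q_i = 1$, so that $1 \le \omega_{ik} \le \omega_{ik}^n$.
  By \eqref{eq:apriori} and \eqref{eq:G_growth}, $\intom z_{ik}^{2-q_i} \omega_{ik}^n$ is bounded uniformly in $k$ and $t \in (0, T)$.
  Therefore
  \begin{align}\label{eq:Lp}
    \sup_{k \in \N} \intntom z_{ik}^p \, \omega_{ik} < \infty
  \end{align}
  holds for $p = 2 - q_i$ and, by Lemma~\ref{lm:interp} with $\kappa = 2 - q_i$ and \eqref{eq:apriori}, for $p = \hat p_i$.
  This settles the choice $A_k = D_i(u_{ik})$, for which
  \begin{align*}
    A_k^2 z_{ik}^{-\beta_i} = d_i^2 z_{ik}^{\beta_i + 2 q_i} \le d_i^2 z_{ik}^{\beta_i + 2}
    \quad \text{and} \quad 0 < \beta_i + 2 < \hat p_i.
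  \end{align*}
  For the other two choices, $A_k^2 z_{ik}^{-\beta_i}$ is at most a fixed multiple of
  \begin{align*}
    g_k \defs z_{jk}^{2 (q_j)_+} z_{ik}^{b_i}, \qquad \text{where $b_i \defs (-\beta_i)_+ < 2$}.
  \end{align*}
  If $q_1 = q_2 \le 0$, then $g_k = z_{ik}^{b_i}$ with $b_i < 2 - q_i$, and we are done.

  Otherwise, \eqref{eq:apriori_Phi} shows that under \eqref{H2} the bound \eqref{eq:Lp} also holds for $p = 3 - q_i$.
  Under either of \eqref{H1} and \eqref{H2}, it thus holds for $p = p_i$ and both $i \in \{1, 2\}$.
  Since $\frac1{r_i} = \frac12 + \frac{b_i}{2 p_i}$, condition \eqref{eq:main_cond} for the index $j$ states that
  \begin{align*}
    \delta \defs 1 - \frac{2 (q_j)_+}{p_j} - \frac{b_i}{p_i} \ge 0, \qquad \text{with $\delta > 0$ unless $q_j = 1$}.
  \end{align*}
  For measurable $E \subset Q_T$, H\"older's inequality gives
  \begin{align*}
    \int_E g_k \le \left( \int_E z_{jk}^{p_j} \right)^{\frac{2 (q_j)_+}{p_j}} \left( \int_E z_{ik}^{p_i} \right)^{\frac{b_i}{p_i}} |E|^\delta,
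  \end{align*}
  where all three factors are bounded.
  If $\delta > 0$, the last one tends to $0$ as $|E| \to 0$.
  If $q_j = 1$, the first one does so uniformly in $k$, because the logarithmic weight in \eqref{eq:Lp} makes $(z_{jk}^{p_j})_{k \in \N}$ uniformly integrable.
\end{proof}

For strong compactness it is enough to control the time derivative of each moment of $u_{ik}$ separately.
This argument goes back to Hopf's treatment of the Navier--Stokes equations \cite{Hopf}.
\begin{lemma}\label{lm:strong}
  There are nonnegative functions $u_1, u_2$ such that, along a subsequence,
  $u_{ik} \to u_i$ a.e.\ in $\Omega \times (0, \infty)$ and in $L^1(Q_T)$ for all $T \in (0, \infty)$.
\end{lemma}
\begin{proof}
  By \eqref{eq:apriori}, \eqref{eq:factor} and Lemma~\ref{lm:ui}, the functions $u_{ik}$, $\nabla u_{ik}$, $J_{ik}$ and $f_{ik}$ are bounded in $L^1(Q_T)$.
  As $\eps_k \le \frac1k$, \eqref{eq:apriori} also implies
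  \begin{align}\label{eq:eps_term}
    \sup_{t \in [0, T]} \eps_k \|\nabla w_{ik}(t)\|_{L^2(\Omega)} \to 0 \qquad \text{as $k \to \infty$}.
  \end{align}
  Let $(\psi_l)_{l \in \N}$ enumerate the monomials on $\R^n$.
  For fixed $l$ and $k \ge \deg \psi_l$, \eqref{prob:k} shows that the functions $\intom u_{ik} \psi_l + \eps_k \intom \nabla w_{ik} \cdot \nabla \psi_l$
  are bounded in $W^{1,1}((0, T))$ and hence relatively compact in $L^1((0, T))$.
  By \eqref{eq:eps_term} and a diagonal argument, there is a subsequence along which
  $\intom u_{ik} \psi_l$ converges in $L^1((0, T))$ for all $i$, $l$ and $T$.

  Moreover, for each $\eta > 0$ there is $N \in \N$ such that
  \begin{align}\label{eq:ehrling}
    \|y\|_{L^1(\Omega)} \le \eta \|y\|_{W^{1,1}(\Omega)} + N \sum_{l=1}^N \left| \intom y \psi_l \right|
    \qquad \text{for all $y \in W^{1,1}(\Omega)$}.
  \end{align}
  Otherwise, counterexamples $y_N$ with $\|y_N\|_{L^1(\Omega)} = 1$ would be bounded in $W^{1,1}(\Omega)$
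  and would accumulate in $L^1(\Omega)$ at a function of norm $1$ whose moments all vanish, which the Weierstra\ss{} theorem excludes.

  We apply \eqref{eq:ehrling} to $u_{ik}(t) - u_{ik'}(t)$ and integrate in time. Along our subsequence, this gives
  \begin{align*}
    \limsup_{k, k' \to \infty} \|u_{ik} - u_{ik'}\|_{L^1(Q_T)} \le 2 \eta \sup_{k \in \N} \|u_{ik}\|_{L^1((0, T); W^{1,1}(\Omega))}
    \qquad \text{for all $\eta > 0$}.
  \end{align*}
  The subsequence is thus Cauchy in each $L^1(Q_T)$, and a further subsequence converges a.e.
\end{proof}

Returning to \eqref{eq:factor}, we can now identify all remaining limits at once.
\begin{lemma}\label{lm:flux}
  Along a further subsequence and for all $T \in (0, \infty)$, we have $f_{ik} \to f_i(u_1, u_2)$ in $L^1(Q_T)$ and
  \begin{align*}
    \nabla u_{ik} \rh \nabla u_i, \quad
    D_i(u_{ik}) \nabla u_{ik} \rh D_i(u_i) \nabla u_i, \quad
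    S_j(u_{jk}) \nabla u_{ik} \rh S_j(u_j) \nabla u_i
    \qquad \text{in $L^1(Q_T; \R^n)$}.
  \end{align*}
  In particular, all these limits are integrable over $Q_T$.
\end{lemma}
\begin{proof}
  By \eqref{eq:apriori}, we may assume that $z_{ik}^{\beta_i/2} \nabla u_{ik} \rh \xi_i$ in $L^2(Q_T; \R^n)$ for some $\xi_i$ and all $T$.
  Let $A_k$ be as in \eqref{eq:factor} and let $A$ be its a.e.\ limit, that is, $1$, $D_i(u_i)$ or $S_j(u_j)$.
  Lemma~\ref{lm:ui}, Lemma~\ref{lm:strong} and Vitali's theorem yield the convergence of $f_{ik}$
  as well as $A_k z_{ik}^{-\beta_i/2} \to A (u_i+1)^{-\beta_i/2}$ in $L^2(Q_T)$. Hence
  \begin{align*}
    A_k \nabla u_{ik} \rh A (u_i+1)^{-\beta_i/2} \xi_i \qquad \text{in $L^1(Q_T; \R^n)$}.
  \end{align*}
  The choice $A_k = 1$ shows that $(u_i+1)^{-\beta_i/2} \xi_i$ is the weak gradient of $u_i$,
  and the other two choices then give the remaining claims.
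\end{proof}

\section{The limit solves \tops{\eqref{prob}}{(P)}: proof of Theorem~\ref{th:main}}\label{sec:proof}
We use the solution concept of \cite[Definition~5.1]{Fuest}.
We make the meaning of the gradients explicit and, in accordance with \eqref{prob}, read the misprints $D_2(u)$, $S_2(u)$ there as $D_2(v)$, $S_2(v)$.
\begin{definition}\label{def:sol}
  Nonnegative functions $u_1, u_2 \in L^1_{\mathrm{loc}}([0, \infty); W^{1,1}(\Omega))$ form a \emph{global nonnegative weak solution} $(u, v) = (u_1, u_2)$ of \eqref{prob}
  if, for $i \in \{1, 2\}$ and $j = 3 - i$,
  the functions $D_i(u_i) \nabla u_i$, $S_i(u_i) \nabla u_j$ and $f_i(u_1, u_2)$ are locally integrable in $\Ombar \times [0, \infty)$ and
  \begin{align}\label{eq:weak}
    - \intninfom u_i \varphi_t - \intom u_i^0 \varphi(\cdot, 0)
    &= - \intninfom \big( D_i(u_i) \nabla u_i + (-1)^i S_i(u_i) \nabla u_j \big) \cdot \nabla \varphi \notag \\
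    &\quad + \intninfom f_i(u_1, u_2) \varphi
  \end{align}
  for all $\varphi \in C_c^\infty(\Ombar \times [0, \infty))$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The functions $u_1, u_2$ from Lemma~\ref{lm:strong} are nonnegative, and by Lemma~\ref{lm:flux} they have the required integrability.

  Let $T > 0$ and, at first, let $\varphi$ be a polynomial in $(x, t)$ with $\varphi(\cdot, T) = 0$.
  For large $k$ we may take $\psi = \varphi(\cdot, t)$ in \eqref{prob:k}, and an integration by parts in time gives
  \begin{align*}
    - \intntom u_{ik} \varphi_t - \intom u_{ik}^0 \varphi(\cdot, 0)
    &= - \intntom J_{ik} \cdot \nabla \varphi + \intntom f_{ik} \varphi \\
    &\quad + \eps_k \intntom \nabla w_{ik} \cdot \nabla \varphi_t + \eps_k \intom \nabla w_{ik}^0 \cdot \nabla \varphi(\cdot, 0).
  \end{align*}
  The last two terms tend to $0$ by \eqref{eq:eps_term}, and the others converge by Lemmata~\ref{lm:init}, \ref{lm:strong} and~\ref{lm:flux}.
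  Thus \eqref{eq:weak} holds for such $\varphi$, with the time integrals taken over $(0, T)$.

  Given $\varphi \in C_c^\infty(\Ombar \times [0, \infty))$, choose $T$ such that $\varphi(\cdot, t) = 0$ for $t \ge T$.
  As $\varphi$ extends to a $C^1$ function on $\R^{n+1}$, the Weierstra\ss{} theorem in its $C^1$ form provides polynomials $\varphi_l$ with $\varphi_l \to \varphi$ in $C^1(\Ombar \times [0, T])$.
  The polynomials $\varphi_l - \varphi_l(\cdot, T)$ have the same limit and vanish at time $T$.
  Both sides of the identity just obtained are continuous with respect to this convergence, and so \eqref{eq:weak} holds for $\varphi$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AltLuckhaus}
\textsc{Alt, H.~W.} and \textsc{Luckhaus, S.}:
\emph{Quasilinear elliptic-parabolic differential equations}.
Math. Z. 183 (1983), 311--341.

\bibitem{BHJ}
\textsc{Braukhoff, M.}, \textsc{Huber, F.} and \textsc{J\"ungel, A.}:
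\emph{Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto population models}.
arXiv:2202.12602 (2022).

\bibitem{BPS}
\textsc{Braukhoff, M.}, \textsc{Perugia, I.} and \textsc{Stocker, P.}:
\emph{An entropy structure preserving space-time formulation for cross-diffusion systems: Analysis and Galerkin discretization}.
SIAM J. Numer. Anal. 60 (2022); arXiv:2006.13069.

\bibitem{Egger}
\textsc{Egger, H.}:
\emph{Structure preserving approximation of dissipative evolution problems}.
Numer. Math. 143 (2019); arXiv:1804.08648.

\bibitem{Fuest20}
\textsc{Fuest, M.}:
\emph{Global solutions near homogeneous steady states in a multidimensional population model with both predator- and prey-taxis}.
SIAM J. Math. Anal. 52 (2020), 5865--5891.

\bibitem{Fuest}
\textsc{Fuest, M.}:
\emph{Global weak solutions to fully cross-diffusive systems with nonlinear diffusion and saturated taxis sensitivity}.
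arXiv:2105.12619 (2021). Statement numbers refer to the arXiv text.

\bibitem{Hopf}
\textsc{Hopf, E.}:
\emph{\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen}.
Math. Nachr. 4 (1951), 213--231.

\bibitem{Jungel}
\textsc{J\"ungel, A.}:
\emph{The boundedness-by-entropy method for cross-diffusion systems}.
Nonlinearity 28 (2015), 1963--2001.

\bibitem{MPZ}
\textsc{Mucha, P.~B.}, \textsc{Pokorn\'y, M.} and \textsc{Zatorska, E.}:
\emph{Chemically reacting mixtures in terms of degenerated parabolic setting}.
J. Math. Phys. 54 (2013), 071501.

\bibitem{Nirenberg}
\textsc{Nirenberg, L.}:
\emph{On elliptic partial differential equations}.
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{TW21}
\textsc{Tao, Y.} and \textsc{Winkler, M.}:
\emph{A fully cross-diffusive two-component evolution system: Existence and qualitative analysis via entropy-consistent thin-film-type approximation}.
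J. Funct. Anal. 281 (2021), 109069.

\bibitem{TW22}
\textsc{Tao, Y.} and \textsc{Winkler, M.}:
\emph{Existence theory and qualitative analysis for a fully cross-diffusive predator-prey system}.
SIAM J. Math. Anal. 54 (2022), 4806--4864.

\bibitem{Tsyganov}
\textsc{Tsyganov, M.~A.}, \textsc{Brindley, J.}, \textsc{Holden, A.~V.} and \textsc{Biktashev, V.~N.}:
\emph{Quasisoliton interaction of pursuit-evasion waves in a predator-prey system}.
Phys. Rev. Lett. 91 (2003), 218102.

\bibitem{WangWang}
\textsc{Wang, J.} and \textsc{Wang, M.}:
\emph{Global solvability of a predator-prey model with predator-taxis and prey-taxis}.
arXiv:2108.00579 (2021).

\end{thebibliography}

\end{document}
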